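\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\sg}{\sigma}
\newcommand{\gm}{\gamma}
\newcommand{\lmd}{\lambda}
\newcommand{\vps}{\varepsilon}
\newcommand{\act}{\rightharpoonup}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Cleft extensions of graded twisted CY algebras]{Cleft extensions of graded twisted Calabi-Yau algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

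\begin{abstract}
Let $\sg$ be a 2-cocycle on a twisted Calabi-Yau (CY) Hopf algebra $H$, and let $H^\sg$ act homogeneously on an $N$-Koszul twisted CY algebra $A$. Yu, Van Oystaeyen and Zhang proved that $A\#_\sg H$ is twisted CY and determined its Nakayama automorphism. We give a short and elementary proof, valid for every connected graded twisted CY algebra $A$. It rests on the action of $H$ on a single Hochschild class, which can be read off after reducing the coefficients modulo elements of positive degree.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\kk$ is a field and, as in \cite{yvz}, antipodes are assumed to be bijective. A 2-cocycle $\sg:H\ot H\to\kk$ on a Hopf algebra $H$ gives rise to a Hopf algebra $H^\sg$, a cleft object ${}_\sg H$, and a crossed product $A\#_\sg H$ for each left $H^\sg$-module algebra $A$. Yu, Van Oystaeyen and Zhang asked whether this crossed product inherits the twisted Calabi-Yau (CY) property from $A$ and $H$. Their main result \cite[Theorem 0.1]{yvz} is the $N$-Koszul case of the following theorem (see Theorem \ref{main}).

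\begin{thm}\label{in}
Let $H$ be a twisted CY Hopf algebra with $\int^l_H=\kk_\xi$, and let $\sg$ be a 2-cocycle on $H$. Suppose that $A$ is a left graded $H^\sg$-module algebra which is connected and graded twisted CY, with Nakayama automorphism $\mu$. Then $A\#_\sg H$ is graded twisted CY, and
$$\rho(a\#h)=\mu(a)\#\hdet_{H^\sg}(h_1)\,S_{\sg,1}^{-1}(S_{1,\sg}^{-1}(h_2))\,\xi(h_3)$$
defines a Nakayama automorphism of it.
\end{thm}

The notation is explained in Section \ref{s1}. A trivial cocycle gives the case of smash products, and $A=\kk$ gives the case of cleft objects (Corollaries \ref{smash} and \ref{cleft}).

Special cases for smash products were obtained earlier in \cite{liwz} and \cite{rrz}. Put $B=A\#_\sg H$. The proof in \cite{yvz} makes $\Ext^*_{A^e}(A,A^e)$ a module over a twisted version of $A^e\rtimes H^\sg$, and determines this module from the Koszul bimodule complex and the Frobenius structure of the Ext algebra. The result is transported to $\Ext^*_{A^e}(A,B^e)$ and inserted into \c Stefan's spectral sequence \cite{st}. Later, Yu \cite{yu} treated Hopf-Galois objects, and Le Meur \cite{lm} treated ungraded smash products. For faithfully flat Hopf-Galois extensions, Le Clainche \cite{lc} obtained homological smoothness from \c Stefan's spectral sequences and a finiteness criterion of Bieri and Eckmann.

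The closest later work is that of Zhu \cite{zhu}, who proves the twisted CY property for all such extensions and gives a Nakayama automorphism for arbitrary crossed products. In particular, it is already known that Koszulity is not needed. Besides the spectral sequence, that proof uses a Hopf bimodule structure on $\Ext^*_{A^e}(A,B^e)$, a criterion derived from tilting complexes, Schauenburg's structure theorem for Hopf bimodules, and again an action on $\Ext^*_{A^e}(A,A^e)$.

Our contribution is a simpler proof of Theorem \ref{in}, in which no Hopf action on $\Ext^*_{A^e}(A,A^e)$ is constructed. Let $d$ be the CY dimension of $A$. The $B$-bimodule $E=\Ext^d_{A^e}(A,B^e)$ is generated by an element $e$ of lowest degree. In that degree nothing is lost if $B$ is replaced by its quotient $B_0$, on which $A$ acts trivially. There the action of $H$ on $e$ is computed in one line. The resulting formula (\ref{key}) shows both that $E$ is free over $H$ and what $\rho$ is. One induction along a resolution of ${}_H\kk$ then gives the smoothness of $B$ together with the passage from $E$ to $\Ext^*_{B^e}(B,B^e)$. Apart from textbook homological algebra, we use only the basic properties of crossed products and of the antipodes $S_{\alpha,\beta}$ recalled below.

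Section \ref{s1} fixes the definitions, Section \ref{s2} contains the proof, and Section \ref{s3} gives an example.

\section{Preliminaries}\label{s1}

We use Sweedler's notation without summation signs. Bimodules over an algebra $C$ are left modules over $C^e=C\ot C^{op}$. As a module of coefficients, $C^e=C\ot C$ carries the outer structure $c(x\ot y)c'=cx\ot yc'$. The resulting Ext groups are $C$-bimodules through the inner structure
\begin{equation}\label{inner}
c\cdot(x\ot y)\cdot c'=xc'\ot cy.
\end{equation}

Over graded algebras we work with graded modules, and $\Hom$ is the span of the homogeneous maps of all degrees. Hopf algebras are placed in degree $0$. A module is \emph{perfect} if it has a finite resolution by finitely generated projective modules. Finite direct sums and direct summands of perfect modules are perfect, and so is the quotient of a perfect module by a perfect submodule. When the first argument is perfect, graded and ungraded Ext agree.

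\subsection{Cogroupoid}
A \emph{2-cocycle} on $H$ is a convolution invertible map $\sg:H\ot H\to\kk$ with $\sg(h,1)=\sg(1,h)=\vps(h)$ and
$$\sg(g_1,h_1)\sg(g_2h_2,k)=\sg(h_1,k_1)\sg(g,h_2k_2).$$
The trivial cocycle is written $1$. For 2-cocycles $\alpha,\beta$, let $H(\alpha,\beta)$ be the space $H$ with the product $g\ot h\mapsto\alpha(g_1,h_1)g_2h_2\beta^{-1}(g_3,h_3)$, and put
$$S_{\alpha,\beta}(h)=\alpha(h_1,Sh_2)\,S(h_3)\,\beta^{-1}(Sh_4,h_5).$$
These data form a cogroupoid. In particular, $S_{\alpha,\beta}:H(\alpha,\beta)\to H(\beta,\alpha)$ is an anti-homomorphism of algebras, and $S_{\alpha,\beta}(h_1)h_2=\vps(h)=h_1S_{\alpha,\beta}(h_2)$ in $H(\beta,\alpha)$ \cite[Proposition 2.13, Lemma 3.13]{bi1}. We write ${}_\sg H=H(\sg,1)$ and $H^\sg=H(\sg,\sg)$. The latter is a Hopf algebra with the coalgebra structure of $H$ and antipode $S_{\sg,\sg}$.

The map $S_{\alpha,\beta}$ is bijective, since $S$ is bijective and the two scalar factors are convolution invertible \cite{do}. Applying its inverse to the antipode identities gives
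\begin{equation}\label{anti}
h_2\,S_{\alpha,\beta}^{-1}(h_1)=\vps(h)=S_{\alpha,\beta}^{-1}(h_2)\,h_1\qquad\text{in }H(\alpha,\beta).
\end{equation}
We abbreviate $S_{\sg,\sg}^{-1}$ to $\Sb$. Being the inverse of an antipode, it reverses the comultiplication.

\subsection{Cleft extensions}
Let $A=\kk\oplus A_1\oplus A_2\oplus\cdots$ be a connected graded algebra with augmentation ideal $A_+$. Assume that it is a \emph{graded $H^\sg$-module algebra}, that is, a left $H^\sg$-module algebra in which each $A_i$ is a submodule. The crossed product $B=A\#_\sg H$ is $A\ot H$ with the associative product
$$(a\#g)(a'\#h)=a(g_1\cdot a')\,\sg(g_2,h_1)\#g_3h_2.$$
It is graded, and $R:=B_0={}_\sg H$ is both a subalgebra and a quotient of $B$. It is also a right $H$-comodule algebra under $a\#h\mapsto(a\#h_1)\ot h_2$; see \cite[Chapter 7]{m}. We write this coaction as $b\mapsto b_{(0)}\ot b_{(1)}$. Define three linear maps $H\to R$ by
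$$\gm(h)=1\#h,\qquad \lmd=\gm\circ S_{\sg,1}^{-1},\qquad \kappa=\lmd\circ S_{1,\sg}^{-1}.$$
Thus $a\#h=a\gm(h)$ and $\gm(h)a=(h_1\cdot a)\gm(h_2)$.

\begin{lem}\label{ids}
For $h\in H$ and $a\in A$ we have
\begin{enumerate}
\item[(i)] $\gm(h_2)\lmd(h_1)=\vps(h)=\lmd(h_2)\gm(h_1)$;
\item[(ii)] $\kappa(h_1)\lmd(h_2)=\vps(h)=\lmd(h_1)\kappa(h_2)$;
\item[(iii)] $a\gm(h)=\gm(h_2)(\Sb h_1\cdot a)$ and $\lmd(h)a=(\Sb h_2\cdot a)\lmd(h_1)$.
\end{enumerate}
Moreover, $\gm$ sends a basis of $H$ to a basis of $B$ over $A$ on either side.
\end{lem}
\begin{proof}
Part (i) is (\ref{anti}) for $H(\sg,1)$. For (ii), apply the anti-homomorphism $\lmd:H(1,\sg)\to R$ to (\ref{anti}) for $H(1,\sg)$. By (\ref{anti}) for $H^\sg$, the map $H\ot A\to B$, $h\ot a\mapsto\gm(h)a$, has inverse $a\#h\mapsto h_2\ot\Sb h_1\cdot a$. This gives the last assertion and the first identity of (iii). Combining that identity with (i), we get
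\[\lmd(h)a=\lmd(h_3)a\gm(h_2)\lmd(h_1)=\lmd(h_4)\gm(h_3)(\Sb h_2\cdot a)\lmd(h_1)=(\Sb h_2\cdot a)\lmd(h_1).\qedhere\]
\end{proof}

\subsection{Calabi-Yau algebras}
For an automorphism $\mu$ of $C$, the bimodule $C^\mu$ is $C$ with the actions $c\cdot x\cdot c'=cx\mu(c')$.

\begin{defn}
An algebra $C$ is \emph{homologically smooth} if it is perfect over $C^e$. It is \emph{twisted CY of dimension $d$ with Nakayama automorphism $\mu$} if, in addition, $\Ext^i_{C^e}(C,C^e)$ vanishes for $i\neq d$ and is isomorphic to $C^\mu$ for $i=d$. For a \emph{graded twisted CY} algebra we require this in the graded category, with a shift $C^\mu(l)$, generated in degree $-l$, in place of $C^\mu$. If $\mu$ is inner, $C$ is \emph{CY}.
\end{defn}

We use the following standard observation (cf.\ \cite{be,vdb}).

\begin{lem}\label{dual}
Let $Y$ be a perfect left $\Lambda$-module such that $\Ext^i_\Lambda(Y,\Lambda)=0$ for $i\ne d$, and put $U=\Ext^d_\Lambda(Y,\Lambda)$. Then $\Ext^i_\Lambda(Y,M)\cong\Tor^\Lambda_{d-i}(U,M)$, naturally in $M$.
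\end{lem}
\begin{proof}
Let $P\to Y$ be a finite resolution by finitely generated projectives. Then $\Hom_\Lambda(P,M)=\Hom_\Lambda(P,\Lambda)\ot_\Lambda M$. The bounded complex of projectives $\Hom_\Lambda(P,\Lambda)$ has only the cohomology $U$, in degree $d$. So it is homotopy equivalent to a projective resolution of $U$ ending in degree $d$.
\end{proof}

Suppose that $H$ is twisted CY of dimension $n$ with Nakayama automorphism $\nu$. Let $P\to H$ be a finite resolution by finitely generated projective bimodules. It splits as a complex of right modules, so $P\ot_H\kk$ resolves ${}_H\kk$, which is therefore perfect. Furthermore,
$$\Hom_H(P\ot_H\kk,H)\cong\kk\ot_H\Hom_{H^e}(P,H^e).$$
The terms and the cohomology of the bounded complex $\Hom_{H^e}(P,H^e)$ are projective left $H$-modules. Hence $\Ext^i_H(\kk,H)=0$ for $i\ne n$, and the \emph{homological integral} $\int^l_H=\Ext^n_H(\kk,H)\cong\kk\ot_HH^\nu$ is a one-dimensional right module $\kk_\xi$, given by a character $\xi$. By Lemma \ref{dual},
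\begin{equation}\label{dualH}
\Ext^j_H(\kk,M)\cong\Tor^H_{n-j}(\kk_\xi,M),\qquad\text{naturally in }M.
\end{equation}

Suppose next that $A$ is graded twisted CY, with $\Ext^d_{A^e}(A,A^e)\cong A^\mu(l)$. For every graded algebra map $A\to C$, Lemma \ref{dual} gives an isomorphism of $C$-bimodules
\begin{equation}\label{dualA}
\Ext^d_{A^e}(A,C^e)\cong C\ot_AA^\mu(l)\ot_AC,\qquad\text{naturally in }C.
\end{equation}
We denote by $e_C$ the class corresponding to $1\ot1\ot1$.

\subsection{The homological determinant}
Let $A$ be as above. The bar complex $A^{\ot\bullet}$ computes $\Tor^A_\bullet(\kk,\kk)$. Its differential commutes with the diagonal action of $H^\sg$, since the product and the augmentation of $A$ are $H^\sg$-linear. If $A_+$ annihilates a bimodule $M$ on both sides, then the Hochschild complex of $M$ is obtained by applying $\Hom(-,M)$ to this bar complex. Therefore
\begin{equation}\label{triv}
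\Ext^d_{A^e}(A,M)=\Hom(\Tor^A_d(\kk,\kk),M).
\end{equation}
Taking $C=M=\kk$ in (\ref{dualA}) and (\ref{triv}) shows that $\dim\Tor^A_d(\kk,\kk)=1$.

\begin{defn}
The \emph{homological determinant} $\hdet=\hdet_{H^\sg}$ is the character by which $H^\sg$ acts on $\Tor_d^A(\kk,\kk)$.
\end{defn}

\begin{rem}
For $N$-Koszul $A$ this is the character used in \cite{yvz}. Let $A\ot W$ be the last term of the Koszul resolution of ${}_A\kk$. Then $W^*$ is the top component of $A^!$, with the action $(h\cdot t)(w)=t(\Sb h\cdot w)$. In \cite{yvz}, following \cite[Lemma 5.10]{kkz}, the determinant is specified by $h\cdot t=\hdet(\Sb h)t$. This says that $H^\sg$ acts on $W=\Tor^A_d(\kk,\kk)$ by $\hdet$. The Koszul and bar resolutions induce the same action on Tor. Indeed, both are $A$-free resolutions of $\kk$ by $A\#H^\sg$-modules. A free $A\#H^\sg$-resolution of $\kk$ maps to each of them, and $\kk\ot_A-$ turns these maps into $H^\sg$-linear quasi-isomorphisms.
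\end{rem}

\section{The CY property of cleft extensions}\label{s2}

In this section $H$, $\sg$ and $A$ are as in Theorem \ref{in}, and $B=A\#_\sg H$. The CY dimensions of $H$ and $A$ are $n$ and $d$. For a left $H$-module $V$, placed in degree $0$, let $F(V)$ be the graded $B$-bimodule $B\ot V$ with
$$b(x\ot v)b'=b_{(0)}xb'\ot b_{(1)}v.$$
The functor $F$ is exact and $F(\kk)=B$. It is a familiar tool in Hopf-Galois theory; compare \cite[Section 3]{bi2} and \cite[Section 2.3]{zhu}. For $v\in V$, let $r_v:H\to V$ be the module map $g\mapsto gv$.

Since $B$ is $A$-free on both sides, the functor $B\ot_A-\ot_AB$ is exact. It turns the bimodule bar resolution of $A$ into a free resolution $X$ of $B\ot_AB$, with $X_i=B\ot A^{\ot i}\ot B$.

\begin{lem}\label{lift}
The bimodule map $B\ot_AB\to F(H)$ sending $1\ot1$ to $1\ot1$ is an isomorphism. For $h\in H$, the endomorphism $F(r_h)$ of $F(H)$ lifts to the chain map of bimodules $\tau_h:X\to X$ given by
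$$\tau_h(1\ot w\ot1)=\gm(h_3)\ot\Sb h_2\cdot w\ot\lmd(h_1),\qquad w\in A^{\ot i}.$$
\end{lem}
\begin{proof}
The map is well defined because $1\ot1\in F(H)$ commutes with $A$. Under the identification $B\ot_AB=\gm(H)\ot B$, it reads $\gm(h)\ot b\mapsto\gm(h_1)b\ot h_2$. By Lemma \ref{ids}(i), its inverse is $b\ot h\mapsto\gm(h_2)\ot\lmd(h_1)b$.

The map $\tau_h$ commutes with the inner faces of $X$ because the product of $A$ is $H^\sg$-linear. For the first and last faces, Lemma \ref{ids}(iii) gives
\begin{align*}
\gm(h_4)(\Sb h_3\cdot a)\ot\Sb h_2\cdot w\ot\lmd(h_1)&=a\,\tau_h(1\ot w\ot1),\\
\gm(h_4)\ot\Sb h_3\cdot w\ot(\Sb h_2\cdot a)\lmd(h_1)&=\tau_h(1\ot w\ot1)\,a.
\end{align*}
Finally, the image of $\tau_h(1\ot1)$ in $F(H)$ is $\gm(h_2)\lmd(h_1)\ot h_3=1\ot h$.
\end{proof}

For a graded $B$-bimodule $M$, the complex $\Hom_{B^e}(X,M)$ is the Hochschild complex $\Hom(A^{\ot\bullet},M)$. Thus
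$$\Ext^i_{B^e}(F(H),M)=\Ext^i_{A^e}(A,M).$$
Since $r_{gh}=r_h\circ r_g$, the maps $F(r_h)^*$ make this space a left $H$-module. The action preserves degrees and is natural in $M$. By Lemma \ref{lift}, it is given on cocycles by
\begin{equation}\label{action}
(h\act f)(w)=\gm(h_3)\,f(\Sb h_2\cdot w)\,\lmd(h_1).
\end{equation}
This is a left-handed form of the action in \cite{st}; for cochain formulas of this kind see also \cite{gg}. In particular, $H$ acts on
$$E=\Ext^d_{A^e}(A,B^e),$$
and by naturality it commutes with the $B$-bimodule structure (\ref{inner}).

The first assertion of the next lemma is a case of the theorem of \cite{lc}, and the second is a degenerate case of \cite[Theorem 3.3]{st}. One induction proves both.

\begin{lem}\label{shift}
The algebra $B$ is homologically smooth, and for all $j\in\mathbb Z$ there are isomorphisms of graded $B$-bimodules
$$\Ext^{d+j}_{B^e}(B,B^e)\cong\Ext^j_H(\kk,E).$$
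\end{lem}
\begin{proof}
Put $T^j(V)=\Ext^{d+j}_{B^e}(F(V),B^e)$. We claim that for each perfect $H$-module $V$, the bimodule $F(V)$ is perfect and $T^j(V)\cong\Ext^j_H(V,E)$, the isomorphism for $j=0$ being the natural map $x\mapsto(v\mapsto F(r_v)^*x)$. The lemma is the case $V=\kk$.

Let $V=H$. Then $F(H)\cong B\ot_AA\ot_AB$ is perfect because $A$ is perfect over $A^e$. We have $T^0(H)=E$. For $j\ne0$, Lemma \ref{dual} gives $T^j(H)=0$, since $B^e$ is free over $A^e$. So the claim holds for $H$, and hence for all finitely generated projective modules.

Now use induction on the length of a resolution. Take an exact sequence $0\to V'\to Q\to V\to0$, where $Q$ is finitely generated projective and the claim holds for $V'$. Then $F(V)=F(Q)/F(V')$ is perfect. The long exact sequence gives $T^j(V)=0$ for $j<0$, $T^j(V)\cong T^{j-1}(V')$ for $j\geq2$, and an exact sequence
$$0\to T^0(V)\to\Hom_H(Q,E)\to\Hom_H(V',E)\to T^1(V)\to0.$$
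Comparison with the long exact sequence of $\Ext^*_H(-,E)$ proves the claim. All the maps used are homomorphisms of graded $B$-bimodules.
\end{proof}

The following proposition is the main step. Write $e=e_B\in E$ and define $\psi:H\to R$ by $\psi(h)=\hdet(h_1)\kappa(h_2)$.

\begin{prop}\label{free}
The map $B\ot H\to E$, $b\ot h\mapsto b(h\act e)$, is bijective. For $a\in A$ and $h\in H$,
\begin{equation}\label{right}
ea=\mu(a)e,\qquad e\gm(h)=\psi(h_1)(h_2\act e).
\end{equation}
\end{prop}
\begin{proof}
By (\ref{dualA}), $E=B\ot_AA^\mu(l)\ot_AB$, so $ea=\mu(a)e$. Since $B=A\ot\gm(H)$ as a left $A$-module, the map
\begin{equation}\label{basis}
B\ot H\to E,\qquad b\ot h\mapsto be\gm(h),
\end{equation}
is bijective. In particular, the lowest component of $E$ is $E_{-l}=ReR\cong R\ot R$. The projection $B\to R$ therefore induces a bijection
$$E_{-l}\longrightarrow\Ext^d_{A^e}(A,R^e)=R\ot_AA^\mu(l)\ot_AR\cong R\ot R,\qquad e\mapsto e_R.$$
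It is a map of $R$-bimodules and of $H$-modules. So it suffices to compute $h\act e_R$ in order to know $h\act e$.

The map $A\to R$ factors through $\kk$. Hence (\ref{triv}) applies to $M=R^e$, and $e_R$ is the image of the nonzero functional $e_\kk$ on $\Tor^A_d(\kk,\kk)$. Choose the basis vector $w$ of this space with $e_\kk(w)=1$. Then $e_R(w)=1\ot1$, and (\ref{action}) gives
$$(h\act e_R)(w)=\hdet(\Sb h_2)\,\gm(h_3)\ot\lmd(h_1).$$
In terms of the inner structure (\ref{inner}), this says that
\begin{equation}\label{key}
h\act e=\varphi(h_1)\,e\,\gm(h_2),\qquad\text{where }\varphi(h)=\lmd(h_1)\hdet(\Sb h_2).
\end{equation}

The convolution inverse of $\lmd$ is $\kappa$ by Lemma \ref{ids}(ii), and that of $\hdet\circ\Sb$ is $\hdet$ by (\ref{anti}). So $\psi$ is the convolution inverse of $\varphi$, and (\ref{key}) yields
$$\psi(h_1)(h_2\act e)=\psi(h_1)\varphi(h_2)\,e\,\gm(h_3)=e\gm(h).$$
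Finally, $b\ot h\mapsto b\varphi(h_1)\ot h_2$ is a bijection of $B\ot H$, with inverse $b\ot h\mapsto b\psi(h_1)\ot h_2$. Following it by (\ref{basis}) gives the map in the statement.
\end{proof}

\begin{thm}\label{main}
The algebra $B=A\#_\sg H$ is graded twisted CY of dimension $d+n$, with Nakayama automorphism
$$\rho(a\#h)=\mu(a)\#\hdet_{H^\sg}(h_1)\,S_{\sg,1}^{-1}(S_{1,\sg}^{-1}(h_2))\,\xi(h_3).$$
\end{thm}
\begin{proof}
By Lemma \ref{shift}, $B$ is homologically smooth. The actions of $B$ and $H$ on $E$ commute, so Proposition \ref{free} says that $E$ is a free left module over the algebra $B\ot H$, with basis $e$. In particular, $E$ is free over $H$. Lemma \ref{shift} and (\ref{dualH}) now give isomorphisms of graded $B$-bimodules
$$\Ext^i_{B^e}(B,B^e)\cong\begin{cases}0,&i\ne d+n,\\ \kk_\xi\ot_HE,&i=d+n.\end{cases}$$
Moreover, $\kk_\xi\ot_HE$ is a free left $B$-module on the element $\omega=1\ot e$ of degree $-l$. Since $1\ot(h\act e)=\xi(h)\omega$, the relations (\ref{right}) become
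$$\omega\,a\gm(h)=\mu(a)\psi(h_1)\xi(h_2)\,\omega=\rho(a\#h)\,\omega.$$
As $\omega$ is a basis, the identity $\rho(bb')\omega=\omega bb'=\rho(b)\rho(b')\omega$ shows that $\rho$ is an algebra map. It is bijective, because $\mu$, $S_{\sg,1}^{-1}S_{1,\sg}^{-1}$ and $h\mapsto\hdet(h_1)h_2\xi(h_3)$ are bijective. Hence $\kk_\xi\ot_HE\cong B^\rho(l)$.
\end{proof}

Forgetting the grading, $B$ is also twisted CY in the ungraded sense. The choices $\sg=1$ and $A=\kk$ give the two consequences drawn in \cite{yvz}.

\begin{cor}\label{smash}
Let $H$ be a twisted CY Hopf algebra with $\int^l_H=\kk_\xi$. If a graded $H$-module algebra $A$ is connected and graded twisted CY with Nakayama automorphism $\mu$, then $A\#H$ is twisted CY with Nakayama automorphism $a\#h\mapsto\mu(a)\#\hdet_H(h_1)S^{-2}(h_2)\xi(h_3)$.
\end{cor}

\begin{cor}\label{cleft}
Let $H$ be a twisted CY Hopf algebra with $\int^l_H=\kk_\xi$ as a right module. Every cleft object ${}_\sg H$ is twisted CY with Nakayama automorphism $h\mapsto S_{\sg,1}^{-1}(S_{1,\sg}^{-1}(h_1))\xi(h_2)$.
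\end{cor}

\section{An example}\label{s3}

We close with a variant of \cite[Example 4.1]{yvz} in which $A$ is not generated in degree one.

\begin{eg}
Let $A=\kk[x,y]$ with $\deg x=1$ and $\deg y=2$. Let $H$ be the group algebra of the free abelian group on $s$ and $t$. Then $\mu=\id$ and $\xi=\vps$. Fix $q\in\kk^\times$ and put $\sg(s^it^j,s^kt^m)=q^{jk}$. We have $H^\sg=H$, $S_{1,\sg}S_{\sg,1}=\id$ and $\gm(t)\gm(s)=q\gm(s)\gm(t)$. Let $s$ act by
$$s\cdot x=qx,\qquad s\cdot y=q^2y+x^2,$$
and let $t$ act by the inverse automorphism. Since $\Tor_2^A(\kk,\kk)=\bigwedge^2(A_+/A_+^2)$, we get $\hdet(s)=q^3$ and $\hdet(t)=q^{-3}$. By Theorem \ref{main}, $\rho$ fixes $A$ pointwise and multiplies $\gm(s)$ and $\gm(t)$ by $q^3$ and $q^{-3}$ respectively. Conjugation by $\gm(s)^3\gm(t)^3$ does the same. Thus $A\#_\sg H$ is CY of dimension $4$.
\end{eg}

\end{document}
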